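\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\ib}{\bar\imath}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Ramsey numbers of paths in four and six colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The asymptotic value of the $k$-colour Ramsey number of the path $P_t$ has so far been known only for $k\leq 3$. We determine it for $k=4$ and $k=6$, proving that it equals $(k-1+o(1))t$, as conjectured. The same holds for even cycles, and when the complete host graph is replaced by any graph of sufficiently large minimum degree. The proof counts the positive eigenvalues of a matrix built from the monochromatic components.
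\end{abstract}

\maketitle

\section{Introduction}

Given graphs $G$ and $H$, let us write $G\to_k H$ if every colouring of $E(G)$ with $k$ colours contains a monochromatic copy of $H$. The Ramsey number $r_k(H)$ is the least $n$ for which $K_n\to_k H$. We denote by $P_t$ and $C_t$ the path and the cycle on $t$ vertices.

In 1967, Gerencs\'er and Gy\'arf\'as~\cite{GG} proved that $r_2(P_t)=\lfloor 3t/2\rfloor-1$. The next case took forty years. Figaj and \L uczak~\cite{FL} showed that $r_3(P_t)=(2+o(1))t$, and the exact values for long paths and long even cycles were found by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} and by Benevides and Skokan~\cite{BS}. For $k\geq4$, the best published bounds are
\[ (k-1+o(1))t\leq r_k(P_t)\leq (k-1/2+o(1))t. \]
The lower bound comes from a construction of Sun, Yang, Xu and Li~\cite{SYXL}. The upper bound is due to Knierim and Su~\cite{KS}. It followed work of S\'ark\"ozy~\cite{Sa} and of Davies, Jenssen and Roberts~\cite{DJR}, who were the first to improve the bound $kt$ given by the Erd\H{o}s--Gallai theorem. The lower bound has been conjectured to be asymptotically correct (see~\cite[Section~5]{CDF}, and also~\cite{DJR}).

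We prove this conjecture for four colours, its first open case, and for six.

\begin{theorem}\label{thm:ramsey}
As $t\to\infty$,
\[ r_4(P_t)=(3+o(1))t \qquad\text{and}\qquad r_6(P_t)=(5+o(1))t. \]
The same holds with $C_t$ in place of $P_t$ when $t$ is even.
\end{theorem}

A related line of research starts from a question of Schelp~\cite{Sc}, who asked when the complete graph in a Ramsey statement can be replaced by any graph of the same order and large minimum degree. For paths and cycles in two colours the threshold is about $3n/4$, where $n$ is the order of the host graph (see Gy\'arf\'as and S\'ark\"ozy~\cite{GS} and Balogh, Kostochka, Lavrov and Liu~\cite{BKLL}). \L uczak and Rahimi~\cite{LR} treated even cycles in three colours, and Arag\~ao, Marciano and Mendon\c{c}a~\cite{AMM} found the exact threshold for a clique versus a path. In all these cases the Ramsey number was already known. We obtain Theorem~\ref{thm:ramsey} from an approximate statement of this kind.

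\begin{theorem}\label{thm:degree}
Let $k\in\{4,6\}$ and $\eps>0$. There is $\gamma>0$ such that the following holds for all large $t$. If $G$ is a graph on $n\geq(k-1+\eps)t$ vertices with
\[ \delta(G)\geq(1-\gamma)n, \]
then $G\to_k P_t$, and $G\to_k C_t$ if $t$ is even.
\end{theorem}

We do not determine the best value of $\gamma$. Our proof uses that $k$ is both small and even, and it does not settle the case $k=5$.

\subsection{Overview of the proof}

By the connected matching method of \L uczak~\cite{Lu}, it is enough to study colourings in which no monochromatic component has a large matching. As in~\cite{KS}, such a component splits into a set of \emph{centres}, which may be joined to everything, a \emph{core}, which may be a clique, and a set of \emph{leaves}. Counting edges gives the bound $kt$, and to do better one must show that edges are wasted. Knierim and Su~\cite{KS} showed that centres cause waste. The other source of waste is a pair of vertices that is covered in more than one colour.

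Our main new tool is a lower bound on this second kind of waste. To each component we attach a quadratic form that is non-positive when the entries of the vector sum to zero on the component. The components of each colour partition the vertex set, so these linear conditions have $k-1$ dependencies. This bounds the number of positive eigenvalues of a matrix recording the overlaps, and hence its normalised trace. Counting positive eigenvalues is an idea familiar from the Graham--Pollak theorem~\cite{GP}. When there are no centres, our problem reduces to the theorem of Gy\'arf\'as~\cite{Gy} on large monochromatic components (see also F\"uredi~\cite{Fu}).

The trace bound says that a certain sum over vertices and components is non-positive, and we contradict it by discharging. The delicate vertices are those that are a centre in one colour and a leaf in all the others. For such a vertex, the remaining components of its colour have total size about $(k-1)t/2$ in the critical case. As $k-1$ is odd, this is far from a multiple of $t$, which forces exactly the extra waste that we need.

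Section~\ref{sec:examples} recalls the lower bound constructions. In Section~\ref{sec:patterns} we state a weighted form of the problem and prove the trace bound, and in Section~\ref{sec:discharge} we carry out the discharging. Theorems~\ref{thm:ramsey} and~\ref{thm:degree} are deduced in Section~\ref{sec:deduce}.

\section{Constructions}\label{sec:examples}

Two rather different colourings show that Theorem~\ref{thm:ramsey} cannot be improved. The first is from~\cite{SYXL}; see also~\cite{DJR}.

\begin{example}\label{ex:stars}
Take disjoint sets $A_1,B_1,\dots,A_{k-1},B_{k-1}$ of size $\lfloor t/2\rfloor-1$. For $i<j$, use colour $i$ on the pairs $(A_i,A_j)$ and $(B_i,B_j)$, and colour $j$ on the pairs $(A_i,B_j)$ and $(B_i,A_j)$. Use colour $k$ inside each set $A_i\cup B_i$. A component of colour $i<k$ has $A_i$ or $B_i$ as a vertex cover, and a component of colour $k$ has fewer than $t$ vertices. Hence $r_k(P_t)>(2k-2)(\lfloor t/2\rfloor-1)$.
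\end{example}

The second construction, from~\cite{Gy}, has only small components.

\begin{example}
For $k\in\{4,6\}$ there is an affine plane of order $k-1$, and it has $k$ parallel classes. Replace each point by $\lfloor (t-1)/(k-1)\rfloor$ vertices, and colour each edge by the class of a line containing both of its ends. Every monochromatic component has fewer than $t$ vertices.
\end{example}

\section{Patterns and quadratic forms}\label{sec:patterns}

Let $V$ be a finite set of vertices with positive weights $x_v$. In this section and the next, $|A|=\sum_{v\in A}x_v$ is the \emph{mass} of $A\subseteq V$. We write $y(A)=\sum_{v\in A}x_vy_v$ for $y\in\mathbb R^V$, and $z_+=\max\{z,0\}$.

A \emph{$k$-pattern} on $V$ consists of a partition of $V$ into \emph{blocks} for each colour $c\in[k]$. Each block is divided into a set $S$ of centres, a core $Q$ and a set $I$ of leaves, with
\begin{equation}\label{eq:capacity}
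2|S|+|Q|<2.
\end{equation}
A block \emph{covers} two of its vertices if one of them is a centre or both are in the core. We require every pair $v,v'\in V$, including those with $v=v'$, to be covered by some block.

\begin{theorem}\label{thm:pattern}
If $k\in\{4,6\}$, then every $k$-pattern has mass less than $2k-2$.
\end{theorem}

Suppose that this fails. Scaling the weights down, we obtain a pattern of mass exactly $N=2k-2$. Among these, fix one with the fewest vertices, then the fewest pairs $(v,c)$ for which $v$ is not in a core of colour $c$, and then the fewest blocks. Let $E(v,v')\geq0$ be the number of blocks covering $v,v'$, minus one.

Call a block \emph{small} if its mass is less than $1$. A vertex is \emph{lone} if it is a centre in exactly one colour, and in every other colour it is a leaf or lies in a small block. A \emph{leader} is a lone vertex of weight greater than $4/7$ that lies in no small block. The colour and the block of a lone vertex are those in which it is a centre.

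\begin{lemma}\label{lem:minimal}
\begin{enumerate}
\item[(a)] A block of mass less than $2$ equals its core. Any two blocks of the same colour have total mass at least $2$.
\item[(b)] A lone vertex $v$ is the only centre of its block. This block has mass at least $k-1$, and at least $k-1+x_v$ if $v$ lies in a small block.
\item[(c)] Distinct leaders have distinct colours, and $E(T,T')=0$ for all leaders $T,T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because any set of mass less than $2$ may be made into a core.

If the block of a lone vertex $v$ has other centres, delete them and add their weight to $x_v$. This adds less than $1$ to each small block containing $v$, so it preserves \eqref{eq:capacity}, contradicting minimality. In each of the other $k-1$ colours, the vertices covered together with $v$ have mass less than $1$. So the block of $v$ has mass at least $N+x_vE(v,v)-(k-1)$, which gives (b).

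Two leaders can be covered only in the colour of one of them, so by (b) their colours differ. If both colours cover them, we may remove $T'$ from the block of $T$ and make $\{T'\}$ a core, again contradicting minimality. Clearly $E(T,T)=0$.
\end{proof}

We next modify the blocks slightly. Let $T$ be a leader of colour $c$, and define
\[ \beta=\sum_{c'\neq c}\big(1-|S_{c'}|\big) \qquad\text{and}\qquad e=\sum_v x_vE(T,v), \]
where $S_{c'}$ is the set of centres of the block of colour $c'$ containing $T$. The block of $T$ has mass $k-1+\beta+e$. If
\begin{equation}\label{eq:transfer}
x_T>9/10,\qquad \beta<1\qquad\text{and}\qquad e<1,
\end{equation}
set $o_c(v)=E(T,v)$. In all other cases, and for colours with no leader, set $o_c=0$. If $o_c(v)>0$, then $v$ is a centre in some colour, and $v$ is not a leader.

In each colour $c$, choose as the \emph{host} a block that is not small and, if possible, is not the block of a leader. When $c$ has a leader with $\beta+e<2$, the other blocks have total mass greater than $1$, so the host is one of them. Now do the following.
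\begin{itemize}
\item If $c$ has a small block (there is at most one), remove it and add its vertices to the host as leaves.
\item For each $v$, add $o_c(v)$ further copies of $v$ to the host as leaves, and add $o_c(v)$ \emph{negative leaves}, also copies of $v$, to the block of the leader.
\end{itemize}
We call the resulting objects \emph{cells}, and each occurrence of a vertex in a cell a \emph{role} of that vertex.

For a cell $C$, let $s,q,i$ be the masses of its centres, core and leaves, and let $\sigma,\theta,\iota$ be the corresponding sums of $x_vy_v$. Negative leaves count with a minus sign. Set
\[ m=s+q+i,\qquad \Sigma=\sigma+\theta+\iota,\qquad u=1-s,\qquad \ib=m-1-q/2, \]
so that $q<2u$. Over the cells of any one colour, $m$ sums to $N$ and $\Sigma$ sums to $y(V)$. Let $z$ be the mass of the small block added to $C$ (zero if there is none), and let $\nu$ be the mass of the negative leaves of $C$.

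The cell of a lone vertex has \emph{type 5}. Any other cell has \emph{type 1} if $m<2$, and \emph{type 4} if $m\geq9/2$. The remaining cells have \emph{type 2} if $q\geq18/17$, and \emph{type 3} otherwise. In type~1 we have $s=0$ and $q\geq1$, and all leaves are copies added in the second step above. We give each cell a number $\lambda$, a quadratic form $F$ and three corrections, as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|ccc}
\text{type}&\lambda&F&b_S&b_Q&b_I\\\hline
1&1&\theta\Sigma&0&i/2&q/2\\
2&2q/(m+q)&(2\sigma+\lambda\theta)\Sigma-\sigma^2&\lambda q/2&0&\lambda q/2\\
3&1-\tau^2&\Sigma^2-(\iota+\tau\theta)^2&0&((1-\tau)i-\tau^2q)_+&(1-\tau)q\\
4&\mathbf 1_{q\geq4/7}&2\sigma\Sigma+\lambda\theta^2-\sigma^2&0&0&0\\
5&\mathbf 1_{q\geq4/7}&2\sigma\Sigma+\lambda\theta^2&s&0&0
\end{array}
\]
In type 3 we take $\tau=3/5$ if $\ib\leq1$, $\tau=2/3$ if $1<\ib\leq7/5$, and $\tau=3/4$ if $\ib>7/5$. Let $r=2$ for cells of type 4 or 5 with $\lambda=1$, and $r=1$ for all other cells.

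Each role has a \emph{load} $d$. For centres, core vertices and leaves, respectively, it is
\[ d_S=m+b_S,\qquad d_Q=s+q+b_Q,\qquad d_I=s+b_I, \]
except that a leaf coming from a small block has load $1$ and a negative leaf has load $-s$. Observe that
\begin{equation}\label{eq:ranges}
d_I<1,\qquad d_Q<2\qquad\text{and}\qquad \lambda\in\{0\}\cup[3/8,1].
\end{equation}
Indeed, $b_I\leq q/2$ in every type. In type 3 we have $q<18/17$ and $\ib<7/2$, so if $b_Q>0$ then $d_Q\leq1+(\lambda-1/2)q+(1-\tau)\ib<2$. The other claims are immediate.

Each role also has a value $\alpha$. It is $1$ for a centre ($2$ in type 5), $\lambda$ for a core vertex, and $0$ for any leaf. Summing over the roles of $v$, define
\[ a(v)=\sum\alpha-1\qquad\text{and}\qquad \ell(v)=\sum d-N. \]
The following inequality is the heart of the proof. We read $a_+/\ell$ as $0$ when $a\leq0$.

\begin{lemma}\label{lem:trace}
Every vertex has $\ell(v)\geq0$, with $\ell(v)>0$ if $a(v)>0$. A lone vertex in a small block has $\ell(v)\geq2x_v$. Moreover,
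\[ \sum_v x_v\frac{a(v)_+}{\ell(v)}\leq\sum_C r(C)-(k-1). \]
\end{lemma}

\begin{proof}
Let $A_c$ be the $0/1$ matrix of pairs covered in colour $c$, with $o_c(v)$ subtracted from the entries $(T,v)$ and $(v,T)$ if $c$ has a leader $T$. By Lemma~\ref{lem:minimal}(c), all entries of $\sum_cA_c$ are at least $1$. The loads of $v$ in colour $c$ add up to at least $\sum_{v'}x_{v'}A_c(v,v')$, even without the corrections. Hence $\ell(v)\geq x_vE(v,v)$, and for a lone vertex we may add $b_S=x_v$ to this bound.

Define $D_c=\frac12\sum_{v,v'}x_vx_{v'}A_c(v,v')(y_v-y_{v'})^2$, so that
\begin{equation}\label{eq:laplace}
\sum_cD_c\geq N\sum_vx_vy_v^2-y(V)^2.
\end{equation}
For a cell $C$ of colour $c$, let $D_C$ be the part of $D_c$ that comes from the one or two blocks forming $C$. The subtracted entries are assigned to the cell of the leader. We claim that
\begin{equation}\label{eq:cell}
F+D_C\leq\sum_{\text{roles in }C}x_v\,d\,y_v^2.
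\end{equation}

Let $M=\sigma^2+2\sigma(\theta+\iota)+\theta^2$. In types 1 to 5, the difference $F-M$ equals
\[ \theta\iota,\qquad \lambda\theta(\sigma+\iota)-(1-\lambda)\theta^2,\qquad 2(1-\tau)\theta\iota-\tau^2\theta^2,\qquad 0,\qquad \sigma^2. \]
The second expression is at most $\lambda^2(\sigma+\iota)^2/(4(1-\lambda))$, and $2\theta\iota\leq(i/q)\theta^2+(q/i)\iota^2$ if $q,i>0$. By the Cauchy--Schwarz inequality, it follows in every type that $F-M\leq\sum x_v\,b\,y_v^2$, where $b$ is the correction for the role.

If no leaves have been added to $C$, apart perhaps from negative ones, then $M+D_C=\sum x_v(d-b)y_v^2$. Adding a leaf $v$ of load $d_I$ increases $\sum x_v(d-b)y_v^2-M$ by $x_v\sum_{v'\in S}x_{v'}(y_v-y_{v'})^2\geq0$. This proves \eqref{eq:cell} when $z=0$. If a small block $Z$ was added, argue in the same way with the entries of its roles replaced by their mean $\bar y=y(Z)/z$, which does not change $F$. Then \eqref{eq:cell} follows, since $z,d_I<1$ and so
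\[ z\sum_{v\in Z}x_v(y_v-\bar y)^2+d_Iz\bar y^2\leq\sum_{v\in Z}x_vy_v^2. \]

By \eqref{eq:laplace} and \eqref{eq:cell}, the form $\mathcal L(y)=\sum_CF-y(V)^2$ satisfies $\mathcal L(y)\leq\sum_vx_v\ell(v)y_v^2$. Each $F$ has non-negative coefficients as a polynomial in $\sigma,\theta,\iota$, and negative leaves appear only in products with a leader. So the coefficient of $y_v^2$ in $\mathcal L$ is at least $x_v^2a(v)$. In particular, $\ell(v)>0$ if $a(v)>0$.

Now impose the condition $\Sigma=0$ for every cell, and also $\theta=0$ for every cell with $r=2$. The forms $\Sigma$ of each colour sum to $y(V)$, so this defines a subspace of codimension at most $R=\sum_Cr(C)-(k-1)$. On this subspace $\mathcal L\leq0$. Restrict $\mathcal L$ to the coordinates with $a(v)>0$, and write it in the variables $\sqrt{x_v\ell(v)}\,y_v$. Its matrix has at most $R$ positive eigenvalues, and each is at most $1$. Its trace is therefore at most $R$, as required.
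\end{proof}

\section{Proof of Theorem~\ref{thm:pattern}}\label{sec:discharge}

We will contradict Lemma~\ref{lem:trace} by making each vertex pay a price to each of its cells. Let $\|h\|$ be the distance from $h$ to the nearest even integer, and set
\[ \langle h\rangle=\min\{1/5,\operatorname{dist}(h,\mathbb Z)\}\qquad\text{and}\qquad \phi(h)=\frac{h^2}{1+h}. \]
The functions $\|\cdot\|$ and $\langle\cdot\rangle$ are subadditive, and $\phi$ is increasing and superadditive on $[0,\infty)$.

A cell is \emph{taxed} if its colour has a leader but it is not the cell of that leader. The \emph{price} $p$ of a role is defined as follows.
\begin{itemize}
\item A centre has price $0$ if its cell is not taxed. Otherwise its price is $\|m\|/2$, or $\min\{\|m\|/2,9/20\}$ in type 2.
\item A core vertex has price $p_Q$, where, writing $\eta=u-q/2>0$,
\[ p_Q=\begin{cases}1/2-\langle d_Q\rangle/4&\text{in type 1},\\ 2\sqrt\lambda-3/2-\eta/4&\text{in type 2},\\ 2\sqrt\lambda-3/2&\text{in type 3},\\ 7\lambda/4-3/2&\text{in types 4 and 5}.\end{cases} \]
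\item A leader $T$ that is a leaf has price $-(2-1/x_T)\big(u/2-\phi(b_I)\big)$, which lies in $[-u/2,0]$. A negative leaf has price $-u/4$. Every other leaf has price $-(1-d)/2$.
\end{itemize}
Let $p(v)$ be the sum of the prices of the roles of $v$, and define
\[ \Psi(v)=\ell(v)+\frac{a(v)_+}{\ell(v)}-\frac32\qquad\text{and}\qquad \Pi(C)=2m-r+\sum_{\text{roles in }C}x_v(p-d). \]
Since $2kN-N^2-3N/2=k-1$, Lemma~\ref{lem:trace} says precisely that
\begin{equation}\label{eq:main}
\sum_vx_v\big(\Psi(v)-p(v)\big)+\sum_C\Pi(C)\leq0.
\end{equation}
The next three lemmas show that the left-hand side is positive. We begin with the vertices that are not lone.

\begin{lemma}\label{lem:vertices}
If $v$ is not lone, then $\Psi(v)\geq p(v)$.
\end{lemma}

\begin{proof}
Write $a=a(v)\leq k-1\leq5$ and $\ell=\ell(v)$. Let $v$ be a centre in $\mu$ cells and a core vertex in $j$ cells. We always have $\Psi(v)\geq2\sqrt{a_+}-3/2$ and $p_Q\leq2\sqrt\lambda-3/2\leq\lambda-1/2$.

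Call $\alpha/2-p$ the \emph{saving} of a role. Each role of $v$ saves at least $\langle d\rangle/4$. For a core vertex in type 2, this is because
\[ \frac\lambda2-p_Q\geq\frac{1-\lambda}2+\frac\eta4\geq\frac{1-q/2+\eta}4=\frac{2-d_Q}4. \]
A core vertex in types 3 to 5 saves at least $1/5$, and the other cases are immediate. So the total saving $\omega=(a+1)/2-p(v)$ is at least $\langle\ell\rangle/4$. If $a>0$, then our aim is to show that
\[ \omega\geq\Delta,\qquad\text{where}\qquad \Delta=(2-\ell)\Big(1-\frac a{2\ell}\Big)\leq\frac{(2-\sqrt a)^2}2. \]

\emph{Case 1: $a\geq3$.} Here $\Delta<1/20$. Also, $\Delta>0$ only if $\ell$ lies between $2$ and $a/2\in[3/2,5/2]$, and then $\Delta\leq|2-\ell|/4$. Thus $\Delta\leq\langle\ell\rangle/4$.

\emph{Case 2: $v$ is a centre of a cell that is not taxed.} This role has price $0$. There are $h=\mu+j-1$ other roles that are not leaves, and $1\leq h\leq5$. Their values $\alpha_1,\dots,\alpha_h\in[0,1]$ sum to $a$, and the price of each is at most $2\sqrt\alpha-3/2$. The function $\sum\sqrt{\alpha_l}-\sqrt{\sum\alpha_l}$ is non-decreasing in each variable, so it is at most $h-\sqrt h\leq3(h-1)/4$. Hence $p(v)\leq2\sqrt a-3/2$.

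\emph{Case 3: $a<3$, $\mu\geq1$, and every cell of which $v$ is a centre is taxed.} Take such a cell, and let $T$ be the leader of its colour $c$. The pair $v,T$ is not covered in colour $c$. So there is another colour $c'$ in which $v$ is a centre and $T$ lies in the block of $v$. Let $T'$ be the leader of $c'$. If $\mu=2$, then by symmetry $T'$ lies in the block of $v$ in colour $c$, and the pair $T,T'$ is not covered at all. Therefore $\mu=3$ and $2\leq a<3$.

It follows that $\Delta<1/5$, so we may assume that all core roles of $v$ have type 1 or 2, and hence load at least $1$. We may also assume that $\ell\leq2$. A centre saves at least $(3-d)/2$, a negative leaf at least $(-1-d)/2$, and every other role at least $(1-d)/2$. Thus
\[ \omega\geq\frac{9+(k-3)-N-\ell}2\geq\frac{2-\ell}2\geq\Delta. \]

\emph{Case 4: $a<3$ and $\mu=0$.} Now $v$ has exactly $k$ roles. By \eqref{eq:ranges} and the bound $\ell\geq0$, we have $j\geq k-1\geq3$.

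Suppose first that $a\leq1$, and let $h$ of the core roles have $\lambda>0$. By the Cauchy--Schwarz inequality, it suffices to show that
\[ 2\sqrt{h(a+1)}-2\sqrt{a_+}\leq3(j-1)/2. \]
The left-hand side is non-decreasing for $a\leq0$, and convex in $\sqrt a$ for $a\geq0$. The inequality holds at $a=1$, and it holds at $a=0$ unless $h=j=3$. In that case $a\geq1/8$ by \eqref{eq:ranges}, and it holds at $a=1/8$.

Now let $1<a<3$, and note that $p(v)\leq a+1-j/2$. If $\ell\leq1$, then $\Psi(v)\geq a-1/2\geq p(v)$. Otherwise $j=k\geq4$ and $1<\ell<2$, so $\omega\geq(3-a)/2$. With $w=2/\ell-1\in(0,1)$, we have
\[ \Delta=w\cdot\frac{3-a}2+\frac{1-w}4\cdot\frac{(2-\ell)(2\ell-3)}{\ell-1}. \]
The last fraction is non-positive for $\ell\leq3/2$, and at most $\min\{2-\ell,3-2\sqrt2\}$ otherwise. It is therefore at most $\langle\ell\rangle$, and so $\Delta\leq\omega$.
\end{proof}

We turn to the cells. For $0\leq u\leq1$, define
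\[ f(u)=\Big(\frac{7u}2-1\Big)_+-\frac{5u^2}2,\qquad\text{and note that}\qquad f(u)\geq-\frac{5u}7. \]

\begin{lemma}\label{lem:cells}
If $C$ has one of the types 1 to 4, then $\Pi(C)>0$, and $\Pi(C)\geq\|m\|/2$ if $C$ is taxed. If $C$ has type 5, then
\begin{equation}\label{eq:lonecell}
\Pi(C)+s^2>\frac{3u}2(m-z-3)+f(u)-\frac{3u\nu}4.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_0$ be $\Pi(C)$ with the prices of the centres omitted. Then
\begin{equation}\label{eq:profit}
\Pi_0=2um+s^2-q^2-r-(sb_S+qb_Q+ib_I)+qp_Q-L,
\end{equation}
where $L$ is the total cost of the leaves. Per unit mass, a leaf from a small block costs $u-b_I$, and every other leaf costs $-p$. The latter cost is at most $u/2$ for a leader, $u/4$ for a negative leaf, and $(u-b_I)/2$ otherwise. In types 2 to 4 it suffices to prove that $\Pi_0>u\|m\|/2$, with a further $s/20$ to spare if the type is 2 and $\|m\|>9/10$.

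\emph{Type 1.} Here $1\leq q\leq d_Q<2$ and $L=i(2-q)/4$, so
\begin{align*}
\Pi(C)&=(2-q)\Big(q+\frac{3i}4-\frac12\Big)-\frac{q\langle d_Q\rangle}4\\
&\geq\frac{2-q}2+(2-d_Q)(d_Q-1)-\frac{\langle d_Q\rangle}2\geq\frac{2-q}2.
\end{align*}
This is positive and at least $(2-m)/2=\|m\|/2$.

\emph{Types 4 and 5.} We have $L\leq u(i+\nu+z)/2+u\nu/4$ and $i=m-s-q$. Apart from the term $-sb_S$, the right-hand side of \eqref{eq:profit} is therefore at least
\[ \frac{3u}2(m-1)+\frac{u^2}2-\frac{uz}2-\frac{3u\nu}4+\Big(\frac{uq}2-q^2+\max\Big\{-\frac{3q}2,\frac q4-1\Big\}\Big). \]
The last bracket is strictly decreasing in $q$, and $q<2u$. So this expression exceeds
\[ \frac{3u}2(m-3)+f(u)-\frac{uz}2-\frac{3u\nu}4, \]
which gives \eqref{eq:lonecell}. In type 4 we have $\nu=0$, and so $\Pi_0>(9/4-5/7-1/2)u>u/2$.

\smallskip
For the two remaining types, put $\bar u=q/2$, $\bar s=1-\bar u$ and $\xi=m-2\geq\|m\|$. Then $s=\bar s-\eta$, $u=\bar u+\eta$, $i=\ib+\eta$ and $\ib=\xi+\bar s$, and
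\begin{equation}\label{eq:base}
2um+s^2-q^2-1-\frac{u\xi}2=q\Big(\ib-\frac{\bar u}2-\frac\xi4\Big)+\eta\Big(2q+i+\ib-\frac\xi2\Big).
\end{equation}

\emph{Type 3.} Every leaf costs at most $\bar u/2+\eta$ per unit mass, so $L\leq q\ib/4+\eta(q/4+i)$. Replacing $i$ by $\ib$ in $qb_Q+ib_I$ decreases it by at most $4q\eta/5$. Both multiples of $\eta$ are absorbed by the last term of \eqref{eq:base}, so $\Pi_0-u\xi/2>q\min\{X,Y\}$, where
\[ X=\Big(\tau-\frac12\Big)\ib+p_Q+\frac14-\frac{3\bar u}4,\qquad Y=\Big(2\tau-\frac32\Big)\ib+p_Q+\frac14+\Big(2\tau^2-\frac34\Big)\bar u. \]
Recall that $\bar u<9/17$, so $3\bar u/4<0.4$, and that $\ib\geq1-\bar u$.
\begin{itemize}
\item If $\tau=3/5$, then $p_Q=0.1$, so $X\geq0.45-0.85\bar u\geq0$ and $Y\geq0.05-0.03\bar u>0$.
\item If $\tau=2/3$, then $p_Q>-0.01$, so $X>1/6-0.16>0$ and $Y>0.24-7/30>0$.
\item If $\tau=3/4$, then $p_Q>-0.18$, so $X>0.02$ and $Y>0.07$.
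\end{itemize}

\emph{Type 2.} Let $w=s+i=\xi+2\bar s$ and $\rho=\sqrt\lambda$. Then $\lambda=4\bar u/(4\bar u+w)$ and $u-b_I=(1-\lambda)\bar u+\eta$. Write $L=(u-b_I)J$. Let $\zeta=\xi+2(1-\ib)_+$ if some leaf of $C$ is a leader, and $\zeta=\ib$ otherwise. We claim that
\begin{equation}\label{eq:J}
J\leq i\qquad\text{and}\qquad J\leq\ib+\frac{\xi-\zeta}2+2\eta.
\end{equation}
If no leaf is a leader, then $J=(i+z)/2$. Either the original block had mass at least $2$, in which case $z\leq\xi$, or $s=0$, in which case $z\leq i=\xi+2\eta$. This gives \eqref{eq:J}. If a leader $T$ is a leaf, then $w>s+4/7>4su$, so
\[ b_I\leq\frac{4u^2}{4u+w}\leq\frac u{2-u},\qquad\text{and hence}\qquad \frac u2-\phi(b_I)\leq u-b_I. \]
Thus $T$ contributes at most $2x_T-1$ to $J$. So $J\leq i-(1-x_T)\leq i-(1-i)_+$, which again gives \eqref{eq:J}.

By \eqref{eq:J}, we have $L\leq q(1-\lambda)(2\ib+\xi-\zeta)/4+\eta(q+i)$. Substituting into \eqref{eq:profit}, and using \eqref{eq:base} and $w=(1-\lambda)(4\bar u+w)$, we obtain
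\begin{align}
\Pi_0-\frac{u\xi}2&>q\Big(\ib-\frac{\bar u}2-\frac\xi4-\frac{\lambda w}2+2\rho-\frac32-\frac{(1-\lambda)(2\ib+\xi-\zeta)}4\Big)\notag\\
&=q(1-\rho)\big((1+\rho)(1+\zeta/4)-2\big).\label{eq:type2}
\end{align}
This is non-negative if $w(4-\zeta)^2\leq64\bar u\zeta$. Note that $0<\zeta<4$. If no leaf is a leader, then the inequality holds because $w\leq2\zeta$ and $\bar u\geq1/2$. Otherwise, considering the cases $\ib\geq1$ and $\ib\leq1$, we find that $\zeta\geq\bar u$ and $w/\zeta\leq(2-\bar u)/\bar u$. So it suffices that $(2-\bar u)(4-\bar u)^2\leq64\bar u^2$, which holds for $\bar u\geq9/17$.

Finally, suppose that $\|m\|>9/10$. Then $0.9<\xi<1.1$, so $\zeta>0.9$, $\rho>0.71$ and $w>3.9\bar s$. Since $q(1-\rho)=\rho^2w/(2+2\rho)$, the expression \eqref{eq:type2} exceeds $0.147\cdot0.094\cdot w>s/20$.
\end{proof}

It remains to handle the lone vertices. This is the only place where we use that $k$ is even.

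\begin{lemma}\label{lem:lone}
Let $T$ be a lone vertex with cell $C$. Let $W$ be the sum of $\Pi$ over the other cells of its colour if $T$ is a leader, and let $W=0$ otherwise. Then
\[ B=x_T\big(\Psi(T)-p(T)\big)+\Pi(C)+W>0. \]
\end{lemma}

\begin{proof}
The cell $C$ is not taxed, since otherwise no block would cover $T$ and the leader of its colour. So $p(T)\leq0$. We also have $s=x_T$, $a(T)=1$ and $\Psi(T)\geq1/2$.

Suppose first that $T$ is not a leader, so $\nu=0$. We use \eqref{eq:lonecell} and Lemma~\ref{lem:minimal}(b). If $s\leq4/7$, then
\[ B>s/2-s^2+f(u)=s(7u-3)/2\geq0. \]
Otherwise $T$ lies in a small block, so $\ell(T)\geq2s>1$ and $s\Psi(T)-s^2\geq-u(s-1/2)$. Hence $B>u(3s/2-5/7-s+1/2)>0$.

Now let $T$ be a leader, and put $e'=e-\nu$. Thus $e'=0$ if \eqref{eq:transfer} holds, and $e'=e$ otherwise. Let $b_1,\dots,b_{k-1}$ be the corrections $b_I$ of the cells in which $T$ is a leaf. Then
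\[ m-z=k-1+\beta+e'\qquad\text{and}\qquad \ell(T)=s+U,\quad\text{where }U=e'+z+\sum_lb_l. \]
As $s>1/2$ and $(1-U)(1+2U)^2\leq2$, we have $s/((s+U)(1+U))\geq1/2-\phi(U)$. Therefore
\[ s\Psi(T)-s^2=s\Big(\phi(U)-\frac12\Big)+\frac{su}{(s+U)(1+U)}\geq(2s-1)\Big(\phi(U)-\frac12\Big). \]
Also $-s\,p(T)=(2s-1)\big(\beta/2-\sum_l\phi(b_l)\big)$. By \eqref{eq:lonecell} and the superadditivity of $\phi$, it follows that
\begin{equation}\label{eq:leader}
B>(2s-1)\Big(\phi(e')+\frac{\beta-1}2\Big)+\frac{3u}2(\beta+e')+f(u)-\frac{3u\nu}4+W.
\end{equation}
The other cells of the colour of $T$ are taxed, so $W\geq0$. If $\beta\geq1$ or $e\geq1$, then $\nu=0$, and \eqref{eq:leader} gives $B>3u/2+f(u)>0$.

We may thus assume that $\beta,e<1$, so $z=0$. The other cells of this colour have total mass $k-1-\beta-e'$. Since $k-1$ is odd, Lemma~\ref{lem:cells} implies that
\[ W\geq\frac{\|k-1-\beta-e'\|}2\geq\frac{1-\beta-e'}2. \]
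Substituting into \eqref{eq:leader}, and using $2s-1=1-2u$, we get
\[ B>u+f(u)-\frac{3u\nu}4-(2s-1)\Big(\frac{e'}2-\phi(e')\Big). \]
If $u<1/10$, then $e'=0$ and $\nu<1$, so $B>u/4-5u^2/2>0$. If $1/10\leq u<3/7$, then $\nu=0$ and $u+f(u)\geq0.075$. Since $2s-1\leq0.8$ and $e'/2-\phi(e')\leq3/2-\sqrt2<0.09$, we again have $B>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
In \eqref{eq:main}, group each lone vertex with its cell, and each leader also with the taxed cells of its colour. These groups are disjoint, and by Lemma~\ref{lem:lone} each has a positive sum. Every remaining cell contributes a positive amount, by Lemma~\ref{lem:cells}, and every remaining vertex a non-negative amount, by Lemma~\ref{lem:vertices}. This contradicts \eqref{eq:main}.
\end{proof}

\section{Proof of Theorems~\ref{thm:ramsey} and~\ref{thm:degree}}\label{sec:deduce}

The rest of the argument is standard. A \emph{connected matching} is a matching contained in a single component. We first pass from patterns to almost complete graphs; see~\cite[Lemma~3]{KS} and Letzter~\cite{Le} for similar reductions. From now on, $|A|$ denotes cardinality.

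\begin{proposition}\label{prop:matching}
Let $k\in\{4,6\}$ and $0<\eps<1$. There is $\gamma>0$ such that the following holds for all large $M$. If a graph on $M$ vertices has at most $3\gamma M^2$ non-edges, then every $k$-colouring of its edges contains a monochromatic connected matching with at least $h=M/(2k-2+\eps)$ edges.
\end{proposition}

\begin{proof}
Suppose not, and let $C$ be a monochromatic component, possibly a single vertex. By the Tutte--Berge formula, there is $S\subseteq C$ with $|S|+\sum_D\lfloor|D|/2\rfloor<h$, where $D$ ranges over the components of $C-S$. Let $I$ consist of one vertex from each odd $D$, and let $Q=C\setminus(S\cup I)$. Then $2|S|+|Q|<2h$, and all but at most $|Q|$ edges of $C$ meet $S$ or lie inside $Q$. So all but at most $3\gamma M^2+kM$ pairs of vertices are covered.

Within each colour, merge these triples $(S,Q,I)$ for as long as the condition $2|S|+|Q|<2h$ can be kept. At the end, at most one triple has $2|S|+|Q|<h$, so there are at most $4k+1$ triples. Call two vertices equivalent if they lie in the same part of the same triple in every colour. There are at most $K=(12k+3)^k$ classes, and whether a pair is covered depends only on the classes of its vertices.

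Discard the classes with fewer than $\eps h/K$ vertices. At least $(2k-2)h$ vertices remain. If $\gamma$ is small and $M$ is large, then $\binom{\eps h/K}2>3\gamma M^2+kM$, so every pair of remaining vertices is covered. Giving each remaining class $A$ the weight $|A|/h$, we obtain a $k$-pattern of mass at least $2k-2$. This contradicts Theorem~\ref{thm:pattern}.
\end{proof}

To turn a connected matching into a cycle, we use the following standard form of \L uczak's observation~\cite{Lu}; see also~\cite{FL}.

\begin{lemma}\label{lem:lift}
For all $d,\eta>0$ there is $\eps_0>0$ such that the following holds for every $M$ and all sufficiently large $L$. Let $V_1,\dots,V_M$ be disjoint sets of $L$ vertices in a graph $G$, and join $i,j\in[M]$ if $(V_i,V_j)$ is $\eps_0$-regular with density at least $d$. If the resulting graph has a connected matching with $h$ edges, then $G$ contains a cycle of every even length between $4M$ and $2(1-\eta)hL$.
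\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume that $\eps<1$. Since $P_t\subseteq C_t$ and $P_t\subseteq C_{t+1}$, it is enough to find $C_t$ for even $t$. Take $\gamma$ from Proposition~\ref{prop:matching}. By passing to a random subset of the vertices, we may assume that $n=\lceil(k-1+\eps)t\rceil$ and that $G$ has at most $\gamma n^2/2$ non-edges.

Choose $\eta>0$ small in terms of $\eps$, and then $\eps_0$ small in terms of $\gamma$ and $\eta$, so that Lemma~\ref{lem:lift} applies with $d=1/(2k)$. Given a $k$-colouring of $G$, apply the multicolour form of Szemer\'edi's regularity lemma (see~\cite{KSi}). We obtain a large but bounded number $M$ of disjoint sets of size $L\geq(1-\eps_0)n/M$, such that all but $\eps_0M^2$ pairs of them are $\eps_0$-regular in every colour.

Join $i,j\in[M]$ if the corresponding pair is regular in every colour and has density at least $1/2$ in $G$. Give this edge a colour whose density in the pair is at least $1/(2k)$. The graph on $[M]$ has at most $\eps_0M^2+\gamma n^2/L^2\leq3\gamma M^2$ non-edges. By Proposition~\ref{prop:matching} and Lemma~\ref{lem:lift}, some colour contains a cycle of every even length between $4M$ and
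\[ \frac{2(1-\eta)(1-\eps_0)n}{2k-2+\eps}\geq t, \]
and in particular a copy of $C_t$.
\end{proof}

Theorem~\ref{thm:ramsey} now follows by applying Theorem~\ref{thm:degree} to the complete graph, and using Example~\ref{ex:stars} for the lower bound.

\end{document}
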